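\documentclass[aps,prl,reprint,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{bm}
\newcommand{\br}[3]{(#1|#2|#3)}
\newcommand{\Rk}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}

\title{Sum rule and finite-time trilemma for weakened gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravity can fall below Newtonian strength only if its mediator amplifies coherence, breaks the relation between decoherence and radiation, or responds acausally. This trilemma has been proved for mediators built from real mass shells, using probes of unlimited duration. How large must the violation be, and how soon must it appear? For any Lorentz-invariant linear response, we show that if no violation occurs within a time $T$, the response on that interval is exactly that of a positive spectral density. No spectral representation or growth condition is assumed, so complex poles and nonlocal kernels are covered, and every probe is a difference of two positive-energy histories. For tempered kernels we then prove a sum rule: the deficit in Newton's constant at each distance equals the sum of three interferometric observables, one for each condition. It gives a lower bound on the violation with an optimal constant. A ghost-free, causal counterexample shows that Lorentz invariance cannot be removed.
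\end{abstract}

\maketitle

\paragraph{Introduction.}---Extensions of general relativity (GR) with better ultraviolet behavior typically weaken the attraction between nearby masses. Write the static potential as $V_G=-G(r)m_Am_B/r$. Quadratic gravity gives~\cite{Stelle}
\begin{equation}
G(r)=G\Big(1-\tfrac43e^{-m_2r}+\tfrac13e^{-m_0r}\Big),
\label{eq:Stelle}
\end{equation}
which vanishes at $r=0$ because the spin-2 mode of mass $m_2$ is a ghost. Complex Lee--Wick poles~\cite{LeeWick,Modesto} and nonlocal form factors~\cite{Biswas} have the same effect. What these theories give up depends on how their Lorentzian dynamics is defined, and the choice remains disputed~\cite{Anselmi,Strumia}.

A positive K\"all\'en--Lehmann density~\cite{KL} excludes any such weakening, as Dvali, Folkerts, and Germani showed~\cite{Dvali}. Matsui recently split this obstruction into three interferometric conditions~\cite{Matsui}: visibility positivity (P), a decoherence--radiation identity (D), and causality (C). Together they imply $G(r)\geq G_\infty$, where $G_\infty$ is the long-distance value, and each of three ghost prescriptions violates one of them.

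That theorem has three limitations. It assumes that the noise and commutator are sums over real mass shells, with the graviton as the only massless state, so complex poles and general nonlocal kernels lie outside it. Its proof resolves the shells with arbitrarily long probes, whose realization by positive-energy matter is a further assumption. Finally, it does not relate the size of the violation to the size of the weakening.

Here we remove these limitations. Theorem~1 derives the spectral form and does so on any finite time interval. Theorem~2 turns the trilemma into an equality. For tempered, causal responses known at all times, the link between positive dissipation and a positive spectral measure is classical~\cite{Passive,Creminelli}. Our contributions are the finite-time statement, which needs no growth condition, the explicit gravitational probes, and the sum rule.

\paragraph{Influence functional.}---We use the observables of Ref.~\cite{Matsui}, with $\hbar=c=1$ and the mostly-plus metric. A closed history is a smooth, conserved, compactly supported difference $\Delta=T_a-T_b$ of two branch stress tensors. To second order in the sources, the coherence between the branches is multiplied by~\cite{FV}
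\begin{equation}
\exp\big\{i\br{\Delta}{\Rk}{\Sigma}-\Gamma[\Delta]\big\},\quad
\Gamma[\Delta]=\tfrac12\br{\Delta}{G_{\rm H}}{\Delta},
\label{eq:IF}
\end{equation}
where $\Sigma=\frac12(T_a+T_b)$. This is exact for a Gaussian mediator and is the weak-source limit otherwise. If interferometers $A$ and $B$ have histories $X$ and $Y$, switching the branch of $A$ shifts the fringe of $B$ by $\delta\phi_{B|A}=\br{Y}{\Rk}{X}$. The work done on the mediator by $\Delta$ is $W[\Delta]=\br{\Delta}{\partial_t\Rk}{\Delta}$.

The noise kernel $G_{\rm H}$ need only be stationary. Lorentz invariance of the response has its usual meaning: $\Rk$ is built from $\eta_{\mu\nu}$, derivatives, and scalar distributions invariant under proper orthochronous transformations. Derivatives contracted with a conserved source drop out, leaving
\begin{align}
\br{Y}{\Rk}{X}=\int d^4x\,d^4x'\big[&Y^{\mu\nu}(x)X_{\mu\nu}(x')K_1(x-x')\nonumber\\
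+&Y^\mu{}_\mu(x)X^\nu{}_\nu(x')K_2(x-x')\big].
\label{eq:R}
\end{align}
The real invariant distributions $K_{1,2}$ are otherwise arbitrary. They need not be retarded or have Fourier transforms. Static masses couple through $K=K_1+K_2$,
\begin{equation}
G(r)=r\int_{-\infty}^{\infty}dt\,K(t,r).
\label{eq:G}
\end{equation}
Let $K^{(\mu)}$ be the retarded solution of $(\mu^2-\Box)K^{(\mu)}=4\pi\delta^4(x)$. In GR, $K=GK^{(0)}=G\delta(t-r)/r$.

The same kernel $K$ governs a simple family of time-dependent probes. For any test function $f(t,\bm x)$, define a \emph{plane-stress history} by Airy's construction from elasticity,
\begin{equation}
\Delta^{11}=\partial_2^2f,\quad\Delta^{22}=\partial_1^2f,\quad\Delta^{12}=\Delta^{21}=-\partial_1\partial_2f,
\label{eq:Airy}
\end{equation}
with all other components zero. It is conserved for any time dependence. Two such histories interact as scalar sources $j=(\partial_1^2+\partial_2^2)f$ with kernel $K$. Each is the difference of two branches that obey the dominant energy condition (Supplemental Material, Sec.~S1).

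\paragraph{The trilemma at finite time.}---To state D without a Fourier transform, let $\Delta^{(\zeta)}$ be $\Delta$ delayed by $\zeta$. The decoherence of the echo $\Delta-\Delta^{(\zeta)}$ defines an energy
\begin{equation}
W_\Gamma[\Delta]=\frac2\pi\int_0^\infty\frac{d\zeta}{\zeta^2}\,\Gamma[\Delta-\Delta^{(\zeta)}].
\label{eq:echo}
\end{equation}
The three conditions are then as follows.

(P) $\Gamma[\Delta]\geq0$.

(D) $W_\Gamma[\Delta]=W[\Delta]$. This follows from the condition D of Ref.~\cite{Matsui} wherever the latter is defined (Sec.~S1).

(C) $\delta\phi_{B|A}=0$ when $A$ is entirely later than $B$.

P and D imply \emph{passivity}, $W[\Delta]\geq0$: a closed history extracts no energy from the mediator. Only this weaker property enters the first theorem.

\emph{Theorem 1.} Let $0<T\leq\infty$. Passivity and C hold for all plane-stress experiments lasting less than $T$ if and only if, for $|t|<T$,
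\begin{equation}
K=\int_{[0,\infty)}d\sigma(\mu)\,K^{(\mu)}
\label{eq:rep}
\end{equation}
with a positive measure $\sigma$ of at most polynomial growth. The equality holds up to contact terms and a term $c_0+c_1x^2$, which no closed history detects and which we drop.

\emph{Proof} (details in Sec.~S2). C and Lorentz invariance confine $K$ to the forward cone. We may therefore define
\begin{equation}
\gamma(t)=\frac1{4\pi}\,\partial_t\!\int d^3x\,\big[K(t,\bm x)-K(-t,\bm x)\big].
\label{eq:gamma}
\end{equation}
Passivity of spatially wide probes makes $\gamma$ positive definite on $(-T,T)$. Krein's extension theorem~\cite{Krein} then gives $\gamma=\int d\sigma\cos\mu t$ on that interval. Boost invariance fixes every spatial moment of $K$ from the zeroth, which yields Eq.~\eqref{eq:rep}. Conversely, each $K^{(\mu)}$ is retarded and passive.

For $T=\infty$ we obtain
\begin{equation}
G(r)=\int d\sigma(\mu)\,e^{-\mu r}\geq\sigma(\{0\})=G_\infty .
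\label{eq:bound}
\end{equation}
This is the conclusion of Ref.~\cite{Matsui} without its assumptions on the spectrum, the massless sector, or the richness of the source class. Three further probe families give the full tensor representation, with positive spin-2 and spin-0 weights (Sec.~S2). No stronger restriction on $G(r)$ follows from P, D, and C, because a graviton and ordinary scalars realize every $\sigma$.

For finite $T$, the theorem constrains a force measurement that also takes a finite time. Section~S2 gives an explicit window $\psi_T(t,r)$, which vanishes for $t^2>r^2+T^2$ and tends to $1$ as $T\to\infty$, such that Eq.~\eqref{eq:rep} implies
\begin{equation}
(-\partial_r)^nG_T(r)\geq0,\qquad G_T(r)\equiv r\!\int dt\,\psi_TK,
\label{eq:GT}
\end{equation}
for all $n\geq0$. If $G_T$ decreases toward short distances anywhere, some experiment shorter than $T$ extracts energy or shows an advanced fringe shift. The behavior of the theory at later proper times is irrelevant.

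\paragraph{The sum rule.}---To measure the violation, fix any nonzero, smooth, compactly supported profile $u(\bm x)$, however small its support. Let $\Delta_\tau$ be the plane stress generated by
\begin{equation}
f_\tau=\tau^2\,\Box\big[e^{-t^2/2\tau^2}u(\bm x)\big].
\label{eq:dark}
\end{equation}
We call $\Delta_\tau$ a \emph{dark pulse}. Like the nonradiating currents of electrodynamics~\cite{Devaney}, it emits no massless quanta, so $W=W_\Gamma=0$ in GR. With $v=(\partial_1^2+\partial_2^2)u$, introduce the positive geometric factor
\begin{equation}
w_\tau=\frac{\sqrt\pi}{4\tau}\int d^3x\,d^3x'\,v(\bm x)v(\bm x')e^{-|\bm x-\bm x'|^2/4\tau^2}
\end{equation}
and one observable for each condition,
\begin{gather}
\cV_{\rm P}(\tau)=-\frac{W_\Gamma[\Delta_\tau]}{w_\tau},\quad
\cV_{\rm D}(\tau)=\frac{W_\Gamma[\Delta_\tau]-W[\Delta_\tau]}{w_\tau},\nonumber\\
\cV_{\rm C}(r)=-2r\int_{-\infty}^0dt\,K(t,r).
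\label{eq:V}
\end{gather}
The last one measures the potential already present just before a source is switched on. The conditions require $\cV_{\rm P}\leq0$, $\cV_{\rm D}=0$, and $\cV_{\rm C}=0$.

\emph{Theorem 2.} Let the kernels be tempered and let the static limit~\eqref{eq:G} exist. Suppose that $K$ has the GR form at large scales, $\lambda^2K(\lambda x)\to G_\infty K^{(0)}$ as a tempered distribution when $\lambda\to\infty$. Then, whether or not P, D, and C hold, for $r>0$
\begin{equation}
G_\infty-G(r)=\int_0^\infty\!\frac{d\tau}{\tau}\,\Phi\Big(\frac r{2\tau}\Big)\big[\cV_{\rm P}+\cV_{\rm D}\big]+\cV_{\rm C}(r),
\label{eq:sum}
\end{equation}
where $\Phi(y)=(1+2y^2)\erfc y-2ye^{-y^2}/\sqrt\pi$ decreases from $1$ to $0$. If the integral~\eqref{eq:echo} diverges, P is violated, and Eq.~\eqref{eq:sum} holds with the bracket read as $-W[\Delta_\tau]/w_\tau$.

\emph{Proof} (details in Sec.~S3). Boost invariance, $(t\partial_i+x_i\partial_t)K=0$, forces
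\begin{equation}
\int dt\,t\,e^{-t^2/4s}K(t,\bm x)=\cG(s)\,e^{-r^2/4s}
\label{eq:Gauss}
\end{equation}
for some function $\cG$. The work of a dark pulse is $2w_\tau s^2\cG''(s)$ at $s=\tau^2$. In Eq.~\eqref{eq:G}, insert $1=\sgn t+2\theta(-t)$. The second term gives $-\cV_{\rm C}$. The first is a superposition of the left sides of Eq.~\eqref{eq:Gauss}, because $\sgn t=\int_0^\infty ds\,(4\pi s^3)^{-1/2}\,te^{-t^2/4s}$. Two integrations by parts in $s$ give Eq.~\eqref{eq:sum}.

At every distance, one of the three terms therefore supplies at least a third of the deficit. Subtracting Eq.~\eqref{eq:sum} at two distances $r_1<r_2$ gives, for a causal mediator,
\begin{equation}
\sup_\tau\big[\cV_{\rm P}+\cV_{\rm D}\big]\geq\frac{G(r_2)-G(r_1)}{\ln(r_2/r_1)} .
\label{eq:sharp}
\end{equation}
Two static measurements thus set a minimum for the energy that a dark pulse can extract. The coefficient on the right cannot be increased for any $r_1$ and $r_2$ (Sec.~S3).

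A causal mediator that keeps every multibranch density matrix positive obeys $|W|\leq W_\Gamma$, a form of the uncertainty bounds of Refs.~\cite{Robertson,Bargmann}. The sum rule converts this into a floor on decoherence,
\begin{equation}
\int_0^\infty\frac{d\tau}{\tau}\,\Phi\Big(\frac r{2\tau}\Big)\frac{W_\Gamma[\Delta_\tau]}{w_\tau}\geq\big|G(r)-G_\infty\big| .
\label{eq:floor}
\end{equation}
A departure from Newton's law of either sign then decoheres histories that remain perfectly coherent in linearized GR. A single extra species, ordinary or of negative energy, saturates the bound.

\paragraph{Softened theories.}---Table~\ref{tab} evaluates the three terms of Eq.~\eqref{eq:sum} (Sec.~S4). For quadratic gravity it assigns a magnitude to each violation identified in Ref.~\cite{Matsui}. The D term of a negative-energy ghost is twice the ghost's share of the deficit, since it must also offset the ghost's positive noise.

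\begin{table}[tb]
\caption{Contributions to $G_\infty-G(r)$ in Eq.~\eqref{eq:sum}, with $U_2=\frac43Ge^{-m_2r}$ and $U_0=\frac13Ge^{-m_0r}$. The first three rows are prescriptions for quadratic gravity. The last is any tempered kernel with the noise and commutator of GR.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
mediator & P & D & C\\
\hline
negative norm & $U_2-U_0$ & $0$ & $0$\\
negative energy & $-U_2-U_0$ & $2U_2$ & $0$\\
fakeon & $-U_0$ & $0$ & $U_2$\\
no new real poles or cuts & $0$ & $0$ & $G-G(r)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

In the last row, exactly half of the correction to Newton's potential is present before the source is switched on. An example is the Lee--Wick propagator $1/[k^2(1+k^4/M^4)]$ with the complex pair integrated over real momenta, for which
\begin{equation}
\cV_{\rm C}(r)=G\,e^{-Mr/\sqrt2}\cos(Mr/\sqrt2).
\label{eq:LW}
\end{equation}

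If the pair is instead given retarded boundary conditions, $K$ grows exponentially and has no real-mass representation. Theorem~1 still applies. Here $\gamma=G[1-\cos(Mt/\sqrt2)\cosh(Mt/\sqrt2)]$, whereas a positive-definite function obeys $|\gamma(t)|\leq\gamma(0)$. Passivity therefore fails for arbitrarily short histories. The same is true of every nonzero retarded propagator that is rational in $k^2$ and falls faster than $1/k^2$.

For the nonlocal potential $G(r)=G\operatorname{erf}(Mr/2)$~\cite{Biswas}, Eq.~\eqref{eq:bound} shows that every Lorentzian prescription of the form~\eqref{eq:R} violates P, D, or C. Its on-shell kernels need not be known.

\paragraph{Discussion.}---Lorentz invariance cannot be dropped, even if propagation stays inside the light cone. Choose a constant unit timelike vector $n_\nu$, and add to GR an ordinary Proca field of mass $m$ coupled to the conserved current $T^{\mu\nu}n_\nu$. Repulsive vectors sourced by mass are familiar from modified gravity~\cite{Moffat}. This one satisfies P, D, and C and couples universally, yet bodies at rest in the preferred frame feel $G(r)=G(1-\alpha e^{-mr})$ with $\alpha>0$ (Sec.~S4). For $\alpha=1$ this is Eq.~\eqref{eq:Stelle} with $m_0=m_2=m$. One static potential can thus arise from the failure of P alone, D alone, C alone, or Lorentz invariance alone.

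Our results concern linear response about flat spacetime with kernels that are distributions, so they do not address nonlinear screening. Theorem~1 limits the duration of the probes but not their size, and Theorem~2 limits their size but not their duration. We establish the energy conditions for the probes without designing an apparatus, and we claim no near-term signal. Within this scope, a short-range force measurement determines quantitatively how far the mediator must depart from positivity, the fluctuation--dissipation relation, or causality.

\paragraph{Data availability.}---All results are analytic, and no data were generated.

\begin{thebibliography}{99}
\bibitem{Stelle} K.~S. Stelle, Phys. Rev. D \textbf{16}, 953 (1977); Gen. Relativ. Gravit. \textbf{9}, 353 (1978).
\bibitem{LeeWick} T.~D. Lee and G.~C. Wick, Nucl. Phys. B \textbf{9}, 209 (1969).
\bibitem{Modesto} L. Modesto, arXiv:1602.02421.
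\bibitem{Biswas} T. Biswas, E. Gerwick, T. Koivisto, and A. Mazumdar, Phys. Rev. Lett. \textbf{108}, 031101 (2012).
\bibitem{Anselmi} D. Anselmi and M. Piva, JHEP \textbf{11}, 021 (2018).
\bibitem{Strumia} A. Strumia, ``Quantum gravity despite ghosts?,'' arXiv:2612.45415.
\bibitem{KL} G. K\"all\'en, Helv. Phys. Acta \textbf{25}, 417 (1952); H. Lehmann, Nuovo Cimento \textbf{11}, 342 (1954).
\bibitem{Dvali} G. Dvali, S. Folkerts, and C. Germani, ``Physics of trans-Planckian gravity,'' arXiv:1006.0984.
\bibitem{Matsui} H. Matsui, ``Interferometric trilemma for ultraviolet-softened gravity,'' arXiv:2610.25994.
\bibitem{Passive} H. K\"onig and J. Meixner, Math. Nachr. \textbf{19}, 265 (1958); V.~S. Vladimirov, Theor. Math. Phys. \textbf{1}, 51 (1969).
\bibitem{Creminelli} P. Creminelli, A. Longo, B. Salehian, and A. Zahed, ``Analyticity and positivity of Green's functions without Lorentz,'' arXiv:2512.10843.
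\bibitem{FV} R.~P. Feynman and F.~L. Vernon, Ann. Phys. (N.Y.) \textbf{24}, 118 (1963).
\bibitem{Krein} M.~G. Krein, C. R. (Doklady) Acad. Sci. URSS \textbf{26}, 17 (1940).
\bibitem{Devaney} A.~J. Devaney and E. Wolf, Phys. Rev. D \textbf{8}, 1044 (1973).
\bibitem{Robertson} Y. Sugiyama, A. Matsumura, and K. Yamamoto, Phys. Rev. D \textbf{106}, 125002 (2022); Y. Hidaka, S. Iso, and K. Shimada, Phys. Rev. D \textbf{107}, 085003 (2023).
\bibitem{Bargmann} H. Matsui, ``Bargmann-invariant witness of the graviton commutator,'' arXiv:2610.35253.
\bibitem{Moffat} J.~W. Moffat, JCAP \textbf{03}, 004 (2006).
\bibitem{SVZ} M.~A. Shifman, A.~I. Vainshtein, and V.~I. Zakharov, Nucl. Phys. B \textbf{147}, 385 (1979).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{section}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}

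\begin{center}{\large\bfseries Supplemental Material}\end{center}

\noindent Section~S1 treats the probes and the time-domain form of D. Sections~S2 and S3 prove Theorems~1 and 2 and their corollaries, and Sec.~S4 works out the examples. We write $r=|\bm x|$, $x^2=r^2-t^2$, $\Box=\nabla^2-\partial_t^2$, $\nabla_\perp^2=\partial_1^2+\partial_2^2$, and $\check q(t)=q(-t)$. Integrals of distributions denote pairings with test functions. Boost invariance is used in the form
\begin{equation}
(t\partial_i+x_i\partial_t)K=0 .
\label{S:boost}
\end{equation}

\section{Probes and conditions}

\subsection{Reduction to a scalar kernel}
Equation~\eqref{eq:Airy} reads $\Delta^{ab}=(\delta^{ab}\nabla_\perp^2-\partial^a\partial^b)f$ for $a,b\in\{1,2\}$, so $\partial_\mu\Delta^{\mu\nu}=0$. More generally, let $\eta_d$ and $\Box_d$ be the metric and Laplacian of a $d$-dimensional coordinate subspace, and set $\Delta=(\eta_d\Box_d-\partial\partial)f$ with indices in that subspace. The trace is $(d-1)\Box_df$. Derivatives can be moved across a convolution, so the full contraction of two such sources equals $(d-1)\,\Box_df\,\Box_df'$ under the integral in Eq.~\eqref{eq:R}. Hence
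\begin{equation}
\br{\Delta}{\Rk}{\Delta'}=(d-1)\int d^4x\,d^4x'\,j(x)\big[K_1+(d-1)K_2\big](x-x')\,j'(x'),\qquad j=\Box_df .
\label{S:scalar}
\end{equation}
Plane stress is the case $d=2$, with kernel $K$.

\subsection{Positive-energy realization}
Given any closed history $\Delta$, choose a smooth, compactly supported density with $\varrho(\bm x)\geq\frac12\sup_t\sum_{\mu\nu}|\Delta^{\mu\nu}(t,\bm x)|$, and set
\begin{equation}
T_\pm^{\mu\nu}=\varrho(\bm x)\,\delta^\mu_0\delta^\nu_0\pm\tfrac12\Delta^{\mu\nu}.
\end{equation}
Both branches are conserved on the flat background. They agree outside the support of $\Delta$, and $T_+-T_-=\Delta$. For any future causal vectors $l=(1,\bm l)$ and $l'=(1,\bm l')$, all components have modulus at most one, so $T_{\pm\mu\nu}l^\mu l'^\nu\geq\varrho-\frac12\sum|\Delta^{\mu\nu}|\geq0$. This is the dominant energy condition. The common density does not enter $\Gamma$, $W$, or $\delta\phi_{B|A}$. The conditions are homogeneous in $\Delta$, so the overall amplitude can be arbitrarily small.

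\subsection{The echo form of D}
In Ref.~\cite{Matsui}, D is the equality $\Gamma=\int_0^\infty d\omega\,(2\omega)^{-1}dW/d\omega$ for all closed histories. Passing from $\Delta$ to $\Delta-\Delta^{(\zeta)}$ multiplies $dW/d\omega$ by $2(1-\cos\omega\zeta)$. Since $\int_0^\infty d\zeta\,\zeta^{-2}(1-\cos\omega\zeta)=\pi|\omega|/2$, that equality applied to echoes gives $W_\Gamma=W$.

Under P, $\sqrt\Gamma$ is a seminorm invariant under time translations. Therefore
\begin{equation}
0\leq\Gamma[\Delta-\Delta^{(\zeta)}]\leq\min\big\{4\Gamma[\Delta],\ \zeta^2\Gamma[\partial_t\Delta]\big\},
\label{S:dom}
\end{equation}
and $W_\Gamma$ is finite and non-negative. A dark pulse is a limit of closed histories in the Schwartz topology, obtained by cutting off $f_\tau$ at large $|t|$. For tempered kernels, Eq.~\eqref{S:dom} and dominated convergence show that if P and D hold for closed histories, they hold for dark pulses and their echoes.

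\section{Proof of Theorem 1}
All statements in this section refer to the slab $|t|<T$. We assume passivity and C for plane-stress experiments contained in a time interval shorter than $T$.

\subsection{Lemma 1: support}
\emph{Claim:} After subtraction of a term $c_0+c_1x^2$, $K$ is supported in the closed forward cone.

By Eq.~\eqref{S:scalar}, $\delta\phi_{B|A}=\int\!\!\int f_B(x)(\nabla_\perp^4K)(x-x')f_A(x')$. Concentrating $f_A$ at a point, C gives $\nabla_\perp^4K=0$ for $-T<t<0$. In this region $(\xi,\bm x)$ with $\xi=x^2$ are smooth coordinates, and Eq.~\eqref{S:boost} becomes $\partial_iK|_\xi=0$. Locally, then, $K=F(\xi)$ for a distribution $F$ of one variable. With $z=x_1^2+x_2^2$,
\begin{equation}
\nabla_\perp^4K=32F''+64zF'''+16z^2F''''.
\end{equation}
Since $z$ varies independently of $\xi$, we get $F''=0$. The region is connected, so $K=c_0+c_1x^2$ throughout it. The difference $K-c_0-c_1x^2$ is Lorentz invariant, and every spacelike point can be boosted into the region. This proves the claim.

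The subtracted term is unobservable. Every symmetric tensor of degree at most one in $x$ has the form $\partial_{(\mu}\epsilon_{\nu)}$, so the zeroth and first moments of a closed history vanish. Each term of $c_0+c_1(x-x')^2$ has degree at most one in $x$ or in $x'$.

\subsection{Lemma 2: positivity}
\emph{Claim:} $\gamma(t)=\int d\sigma(\mu)\cos\mu t$ on $(-T,T)$, with $\sigma\geq0$ of at most polynomial growth.

By Lemma~1, $g(t)=(4\pi)^{-1}\int d^3x\,K$ is a well-defined distribution, and $\gamma=\partial_t[g(t)-g(-t)]$ is even. Take $f=L^{1/2}q(t)u(\bm x/L)$, where $q$ is supported in an interval shorter than $T$ and $v=\nabla_\perp^2u$ obeys $\int v^2=1$. Let $\Xi$ be the autocorrelation of $v$, so that $\Xi(0)=1$. Then
\begin{equation}
W=\int d^4x\,(q*\check q)(t)\,\Xi(\bm x/L)\,\partial_tK\ \xrightarrow{L\to\infty}\ 2\pi\int dt\,(q*\check q)(t)\,\gamma(t).
\label{S:wide}
\end{equation}
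The limit holds because the forward cone meets the support of $q*\check q$ in a compact set, near which $\Xi(\bm x/L)\to1$ with all derivatives. Passivity makes the right side non-negative.

Krein's theorem~\cite{Krein} states that a continuous function $\varphi$ on $(-T',T')$, for which the matrix $\varphi(t_i-t_j)$ is positive semidefinite for all finite sets of $t_i\in(0,T')$, is the restriction of the Fourier transform of a finite positive measure. To apply it, let $\eta_\epsilon\geq0$ be a mollifier of unit integral supported in $[0,\epsilon]$, and put $\gamma_\epsilon=\gamma*\eta_\epsilon*\check\eta_\epsilon$. Choosing $q=\sum_ib_i\eta_\epsilon(t-t_i)$ in Eq.~\eqref{S:wide} verifies the hypothesis with $T'=\min(T-\epsilon,1/\epsilon)$. Since $\gamma_\epsilon$ is real and even, $\gamma_\epsilon=\int d\sigma_\epsilon\cos\mu t$ on $(-T',T')$ with $\sigma_\epsilon\geq0$.

Now fix a test function $q\geq0$ of unit integral supported in $[0,1]$, and let $q_\Lambda(t)=\Lambda q(\Lambda t)$ with $\Lambda>\max(1,2/T)$. Its Fourier transform obeys $|\tilde q_\Lambda(\mu)|\geq\cos1>\frac12$ for $\mu\leq\Lambda$. For small $\epsilon$,
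\begin{equation}
\sigma_\epsilon([0,\Lambda])\leq4\int dt\,(q_\Lambda*\check q_\Lambda)\,\gamma_\epsilon\leq{\rm const}\times\Lambda^N .
\end{equation}
The constant and $N$ do not depend on $\epsilon$, because $\gamma$ has finite order on a compact interval and mollification does not increase the supremum of any derivative. Helly's selection theorem gives a subsequence converging vaguely to a measure $\sigma\geq0$ with the same growth. The uniform bound extends the convergence to Schwartz test functions, which proves the claim.

\subsection{Lemma 3: uniqueness}
\emph{Claim:} A distribution $Z$ that is supported in the forward cone, obeys Eq.~\eqref{S:boost}, and has $\int d^3x\,Z=0$ is zero.

For a polynomial $p(\bm x)$, let $M[p](t)=\int d^3x\,pZ$. Multiplying Eq.~\eqref{S:boost} by $p$ and integrating over space gives
\begin{equation}
\partial_tM[x_ip]=t\,M[\partial_ip].
\end{equation}
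All moments vanish for $t<0$, and $M[1]=0$. Induction on the degree shows that all moments vanish. After smearing in time, $Z$ has compact spatial support, so its spatial Fourier transform is entire with zero Taylor series. Hence $Z=0$.

\subsection{Proof of the theorem}
Choose $n$ with $\int d\sigma\,(1+\mu^2)^{-n}<\infty$. The precise meaning of the right side of Eq.~\eqref{eq:rep} is
\begin{equation}
K_\sigma=(1+\Box)^n\int\frac{d\sigma(\mu)}{(1+\mu^2)^n}\,K^{(\mu)} ,
\label{S:sub}
\end{equation}
and a change of $n$ changes only contact terms. The spatial Fourier transform of $K^{(\mu)}$ is $4\pi\theta(t)\sin(\omega_kt)/\omega_k$ with $\omega_k^2=\bm k^2+\mu^2$. This is bounded by $4\pi|t|$ uniformly in $\mu$, so $K_\sigma$ is tempered. It is also invariant and retarded, and its function~\eqref{eq:gamma} is $\int d\sigma\cos\mu t$.

Let $\delta g=\int d^3x\,(K-K_\sigma)$. By Lemma~2, the odd distribution $\delta g(t)-\delta g(-t)$ has zero derivative and so vanishes. Thus $\delta g$ is even and supported in $t\geq0$, which makes it a finite sum of even derivatives of $\delta(t)$. Such a sum is the spatial integral of a contact term $\sum_kb_k\Box^k\delta^4(x)$. Subtracting this term and applying Lemma~3 gives Eq.~\eqref{eq:rep}.

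Conversely, Eq.~\eqref{eq:rep} implies C by its support. Even kernels do no work, so the contact terms drop out of $W$ and
\begin{equation}
W=2\pi\int d\sigma(\mu)\int\frac{d^3k}{(2\pi)^3}\,|\tilde j(\omega_k,\bm k)|^2\geq0 .\qquad\square
\end{equation}
The static limit~\eqref{eq:bound} is evaluated in Sec.~S3.

\subsection{The finite-time force}
Let $\chi(|\bm y|)$ be the autocorrelation of a smooth radial bump on $\mathbb R^2$, supported in $|\bm y|<1$ and normalized by $\chi(0)=1$. Then $\chi=\int d^2p\,\hat\chi(\bm p)e^{i\bm p\cdot\bm y}$ with $\hat\chi\geq0$. For $t\geq r$ define
\begin{equation}
\psi_T(t,r)=t\int_t^\infty\frac{dt'}{t'^2}\,\chi\Big(\frac{\sqrt{t'^2-r^2}}{T}\Big),
\end{equation}
and continue it smoothly to $t<r$, where $K$ vanishes. By dominated convergence, $\psi_T\to1$ on $t\geq r$ as $T\to\infty$. The window samples only proper times $\ell=\sqrt{t^2-r^2}<T$. Such points can be boosted into the slab, so Eq.~\eqref{eq:rep} holds at all of them.

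For $r>0$ we have $K^{(\mu)}=t^{-1}\partial_t[\theta(t-r)J_0(\mu\ell)]$. One integration by parts gives
\begin{equation}
r\!\int dt\,\psi_TK^{(\mu)}=\int_0^\infty\frac{r\,\ell\,d\ell}{(\ell^2+r^2)^{3/2}}\,\chi(\ell/T)J_0(\mu\ell)=\int d^2p\,\hat\chi(\bm p)\,e^{-r|\bm\mu+\bm p/T|},
\end{equation}
where $\bm\mu$ is any planar vector of length $\mu$. The last step uses the planar Fourier transform $e^{-r|\bm k|}$ of the Poisson kernel $r/[2\pi(\ell^2+r^2)^{3/2}]$. After integration over $\sigma$, $G_T$ is a positive superposition of decaying exponentials, which proves Eq.~\eqref{eq:GT}.

\subsection{The full tensor structure}
Let $T=\infty$, and assume passivity and C for all closed histories. The spatial probes with $d=3$ in Eq.~\eqref{S:scalar} see $K'=K_1+2K_2$. Lemma~1 applies to them with $\nabla^4F=60F''+80r^2F'''+16r^4F''''$, and the rest of the proof is unchanged. Hence $K'$ has the form~\eqref{eq:rep} with a measure $\sigma'\geq0$. It follows that $K_1$ and $K_1+3K_2$ have this form with the signed measures $\sigma_2=2\sigma-\sigma'$ and $\sigma_0=2\sigma'-\sigma$.

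Let $\Pi_{ij}=\delta_{ij}\nabla^2-\partial_i\partial_j$. The history $\Delta_{ij}=q(t)(\Pi_{i3}\Pi_{j3}-\frac12\Pi_{ij}\Pi_{33})u(\bm x)$ is conserved and traceless, so it sees only $K_1$. The limit~\eqref{S:wide} gives $\int d\sigma_2|\tilde q|^2\geq0$ for every test function $q$. By continuity this holds for every real even $\tilde q$ of Schwartz class, so $\sigma_2\geq0$. The probes with $d=4$ give $\mu^4d\sigma_0\geq0$ in the same way. The coefficient of $K^{(\mu)}$ in Eq.~\eqref{eq:R} is therefore
\begin{align}
\mu>0:&\quad\big(Y^{\mu\nu}X_{\mu\nu}-\tfrac13YX\big)d\sigma_2+\tfrac13YX\,d\sigma_0,\nonumber\\
\mu=0:&\quad\big(Y^{\mu\nu}X_{\mu\nu}-\tfrac12YX\big)\sigma_2(\{0\})+\tfrac12YX\,\sigma'(\{0\}),
\end{align}
where $X$ and $Y$ without indices are traces, and all four weights are non-negative. The response is that of ordinary massive spin-2 and spin-0 species, a graviton, and possibly a massless scalar.

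\section{Proof of Theorem 2}

\subsection{Lemma 4: Gaussian transform}
\emph{Claim:} Every tempered invariant $K$ obeys Eq.~\eqref{eq:Gauss} with $\cG$ smooth on $s>0$. Replacing $K$ by $\Box K$ replaces $\cG$ by $-\cG'$.

Let $h(\bm x)=\int dt\,te^{-t^2/4s}K$. By Eq.~\eqref{S:boost},
\begin{equation}
\partial_ih=-x_i\int dt\,e^{-t^2/4s}\partial_tK=-\frac{x_i}{2s}\,h ,
\end{equation}
so $e^{r^2/4s}h$ is a constant $\cG(s)$. Pairing $h$ with $e^{-r^2/4s}$ expresses it as
\begin{equation}
\cG(s)=(2\pi s)^{-3/2}\int d^4x\,t\,e^{-(t^2+r^2)/4s}K .
\label{S:pair}
\end{equation}
Thus $\cG$ is smooth, and each of its derivatives grows at most as a power of $1/s$ when $s\to0$. The functions $\phi=s^{-3/2}te^{-t^2/4s}$ and $H=s^{-3/2}e^{-r^2/4s}$ satisfy $\partial_s\phi=\partial_t^2\phi$ and $\partial_sH=\nabla^2H$. Therefore $\int dt\,\phi\,\Box K=(\nabla^2-\partial_s)(\cG H)=-\cG'H$, as claimed.

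For $K^{(\mu)}$, integrating Eq.~\eqref{eq:Gauss} over space gives $\cG=e^{-\mu^2s}$. When a spectral density exists, $\cG$ is thus its Borel transform in the sense of QCD sum rules~\cite{SVZ}. The kernel $\lambda^2K(\lambda x)$ has transform $\cG(\lambda^2s)$. Applying Eq.~\eqref{S:pair} and its derivative at $s=1$, the large-scale hypothesis gives
\begin{equation}
\cG(s)\to G_\infty,\qquad s\,\cG'(s)\to0\qquad(s\to\infty).
\label{S:IR}
\end{equation}

\subsection{Work done by a dark pulse}
Put $s=\tau^2$, and let $\Xi$ be the autocorrelation of $v$. The scalar source $j_0=e^{-t^2/2s}v(\bm x)$ has autocorrelation $\sqrt{\pi s}\,e^{-t^2/4s}\,\Xi(\bm x)$. By Eq.~\eqref{eq:Gauss}, its work is
\begin{equation}
\sqrt{\pi s}\int d^4x\,e^{-t^2/4s}\,\Xi\,\partial_tK=\frac{\sqrt\pi}{2\tau}\,\cG(s)\int d^3x\,\Xi\,e^{-r^2/4s}=2w_\tau\cG(s).
\end{equation}
Here $w_\tau>0$ because a Gaussian has a positive Fourier transform and $v\neq0$. The dark pulse has $j=s\Box j_0$. Moving both wave operators onto $K$ and using Lemma~4 twice,
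\begin{equation}
\cV_{\rm P}+\cV_{\rm D}=-W[\Delta_\tau]/w_\tau=-2s^2\cG''(s).
\label{S:work}
\end{equation}

\subsection{Static limit and proof of the theorem}
The time integrals in Eqs.~\eqref{eq:G} and \eqref{eq:V} are distributions on $r>0$. We define them by adiabatic switching, with the factor $\erfc(|t|/2\sqrt S)$ and $S\to\infty$, which reproduces the ordinary integrals whenever those converge. Splitting at $t=0$ is legitimate for the following reason. For $r>0$, Eq.~\eqref{S:boost} gives $\partial_tK=-(t/r^2)x^i\partial_iK$. Any number of time derivatives can therefore be moved onto a spatial test function supported away from the origin, and the smeared kernel is smooth in $t$.

For $0<\epsilon<S$,
\begin{equation}
\int_\epsilon^S\frac{ds}{\sqrt{4\pi s^3}}\,te^{-t^2/4s}=\sgn t\,\Big[\erfc\frac{|t|}{2\sqrt S}-\erfc\frac{|t|}{2\sqrt\epsilon}\Big],
\end{equation}
and the integral converges in the Schwartz topology. Pair both sides with $rK$ and let $\epsilon\to0$. The last term drops out, by smoothness near $t=0$ and by temperedness elsewhere. With $E(s)=\erfc(r/2\sqrt s)$, Eq.~\eqref{eq:Gauss} gives
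\begin{equation}
r\int dt\,\sgn t\,\erfc\Big(\frac{|t|}{2\sqrt S}\Big)K=\int_0^Sds\,E'(s)\,\cG(s).
\label{S:odd}
\end{equation}
Since $\sgn t=1-2\theta(-t)$, the left side tends to $G(r)+\cV_{\rm C}(r)$.

Differentiation shows that $\Phi-\frac y2\Phi'=\erfc y$, that is, $\partial_s[s\,\Phi(r/2\sqrt s)]=E(s)$. Equivalently, $\Phi(y)=\int_0^1d\lambda\,\erfc(y/\sqrt\lambda)$, which decreases from $1$ to $0$. Integrating by parts twice,
\begin{equation}
\int_0^Sds\,E'\cG=E(S)\,\cG(S)-\Phi\Big(\frac r{2\sqrt S}\Big)S\,\cG'(S)+\int_0^Sds\,s\,\Phi\Big(\frac r{2\sqrt s}\Big)\cG''(s).
\end{equation}
There are no boundary terms at $s=0$, where $E$ and $\Phi$ vanish faster than any power. By Eq.~\eqref{S:IR}, the first two terms tend to $G_\infty$. The left side converges because $\cG$ is bounded at large $s$ and $E'$ is integrable. The last integral therefore converges as $S\to\infty$, and $\cV_{\rm C}$ exists whenever $G(r)$ does. Substituting Eq.~\eqref{S:work} and $ds/s=2\,d\tau/\tau$ gives Eq.~\eqref{eq:sum}. $\square$

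\emph{Remarks.} For the kernel~\eqref{S:sub}, Lemma~4 gives $\cG=\int d\sigma\,e^{-\mu^2s}$. Equation~\eqref{S:odd}, monotone convergence, and $\int_0^\infty ds\,E'e^{-\mu^2s}=e^{-\mu r}$ then give Eq.~\eqref{eq:bound}.

The quantity $\cV_{\rm C}$ is a limit of advanced fringe shifts. Let $B$ be a brief plane-stress pulse at $t=0$ with unit time integral and profile $v_B$. Let $A$ have a spatially disjoint profile $v_A$, switched on just afterward and removed adiabatically. Then $\delta\phi_{B|A}\to-\frac12\int\!\!\int v_B(\bm x)v_A(\bm x')\,\cV_{\rm C}(r)/r$ with $r=|\bm x-\bm x'|$. If C holds, Lemma~1 gives $K=c_0+c_1x^2$ for $t<0$. The large-scale hypothesis forces $c_0=c_1=0$, so $\cV_{\rm C}=0$.

\subsection{The optimal constant}
For $\cV_{\rm C}=0$, Eq.~\eqref{eq:sum} gives
\begin{equation}
G(r_2)-G(r_1)=\int_0^\infty\frac{d\tau}\tau\Big[\Phi\Big(\frac{r_1}{2\tau}\Big)-\Phi\Big(\frac{r_2}{2\tau}\Big)\Big]\big[\cV_{\rm P}+\cV_{\rm D}\big].
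\end{equation}
The weight is non-negative, and its integral is $\ln(r_2/r_1)$ by Frullani's formula. This proves Eq.~\eqref{eq:sharp}.

For optimality, add to GR retarded scalar ghosts with weight $-b\,d\mu/\mu$ on $[\mu_1,\mu_2]$, where $b>0$. Then
\begin{equation}
\cV_{\rm P}+\cV_{\rm D}=2b\int_{\mu_1}^{\mu_2}\frac{d\mu}\mu(\mu\tau)^4e^{-\mu^2\tau^2}\leq b,\qquad
G(r_2)-G(r_1)=b\int_{\mu_1}^{\mu_2}\frac{d\mu}\mu\big(e^{-\mu r_1}-e^{-\mu r_2}\big).
\end{equation}
The last integral tends to $\ln(r_2/r_1)$ as $\mu_1\to0$ and $\mu_2\to\infty$. The ratio of the two sides of Eq.~\eqref{eq:sharp} therefore tends to one.

\subsection{The decoherence floor}
Take branches $T_0+\epsilon X_a$, with $X_0=0$, and let $G_{\rm PJ}=\Rk-\Rk^T$. The factors~\eqref{eq:IF} have the form $z_az_b^*\exp(\epsilon^2M_{ab})$ with $z_a\neq0$ and $M_{ab}=\br{X_a}{G_{\rm H}+\frac i2G_{\rm PJ}}{X_b}$. Positivity of all multibranch states makes this matrix of factors positive semidefinite. Test $\exp(\epsilon^2M_{ab})$ on vectors whose components sum to zero, and let $\epsilon\to0$. The zeroth component is free and $M_{0b}=M_{a0}=0$, so $M$ is positive semidefinite.

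Now let the $X_a$ be delayed copies of one history $\Delta$. By Bochner's theorem,
\begin{equation}
\br{\Delta}{G_{\rm H}+\tfrac i2G_{\rm PJ}}{\Delta^{(\zeta)}}=\int_{-\infty}^\infty dm(\omega)\,e^{i\omega\zeta}
\end{equation}
with $m\geq0$, and all moments of $m$ are finite because the left side is smooth. The real part gives $\Gamma[\Delta-\Delta^{(\zeta)}]=\int dm\,(1-\cos\omega\zeta)$, so $W_\Gamma=\int dm\,|\omega|$. The derivative at $\zeta=0$ gives $W=\frac12\br{\Delta}{G_{\rm PJ}}{\partial_t\Delta}=-\int dm\,\omega$. Hence $|W|\leq W_\Gamma$. For tempered kernels, positivity of $M$ extends to dark pulses by continuity, and Eq.~\eqref{eq:sum} with $\cV_{\rm C}=0$ yields Eq.~\eqref{eq:floor}.

\section{Examples}

\subsection{Real poles}
Let species $i$ have mass $\mu_i$, static coupling $g_i>0$, and noise and commutator weights $\nu_i$ and $\varepsilon_i$ relative to an ordinary particle, as in Ref.~\cite{Matsui}. The function $\cG$ depends only on the odd part of $K$, so $\cG=\sum_i\varepsilon_ig_ie^{-\mu_i^2s}$. An ordinary species obeys D, so $W_\Gamma$ follows from $W$ by replacing $\varepsilon_i$ with $\nu_i$. Thus
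\begin{equation}
\cV_{\rm P}=-2\sum_i\nu_ig_i(\mu_i\tau)^4e^{-\mu_i^2\tau^2},\qquad
\cV_{\rm D}=2\sum_i(\nu_i-\varepsilon_i)g_i(\mu_i\tau)^4e^{-\mu_i^2\tau^2}.
\end{equation}
For $\mu>0$, the integral in Eq.~\eqref{eq:sum} maps $2(\mu\tau)^4e^{-\mu^2\tau^2}$ to $e^{-\mu r}$. The spin-2 weights $(\nu,\varepsilon)$ are $(-1,-1)$ for negative norm, $(1,-1)$ for negative energy, and $(0,0)$ for a fakeon. The fakeon contributes an even kernel with static value $-U_2$, half of which lies at $t<0$, so $\cV_{\rm C}=U_2$. These values give the first three rows of Table~\ref{tab}. A single extra species with $\nu=|\varepsilon|=1$ gives equality in Eq.~\eqref{eq:floor}.

\subsection{Complex poles and form factors}
If the noise and the odd part of $K$ are those of GR, then $\cG\equiv G$ and $\cV_{\rm P}=\cV_{\rm D}=0$. Equation~\eqref{S:odd} gives $\cV_{\rm C}=G-G(r)$, the last row of Table~\ref{tab}. Reference~\cite{Matsui} noted that C must fail in this case.

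For the Lee--Wick example,
\begin{equation}
\frac1{k^2(1+k^4/M^4)}=\frac1{k^2}-\operatorname{Re}\frac1{k^2+\mu_*^2},\qquad\mu_*=Me^{i\pi/4}.
\end{equation}
On real momenta the second term is bounded, real, and even, so it does not change the odd part of $K$. Its static contribution to $G(r)$ is $-G\operatorname{Re}e^{-\mu_*r}$, which gives Eq.~\eqref{eq:LW}. With retarded boundary conditions, $K=G[K^{(0)}-\operatorname{Re}K^{(\mu_*)}]$ and $\gamma=G[1-\operatorname{Re}\cos\mu_*t]$.

More generally, let $K$ be the retarded kernel of a nonzero real rational function $\tilde K(k^2)=O(k^{-4})$. The Laplace transform of $4\pi g(t)$ is $\tilde K(p^2)$. For $t>0$, $g$ is therefore a nonzero analytic function of order $t^3$ or higher at the origin. So $\gamma$ is continuous, $\gamma(0)=0$, and $\gamma$ does not vanish on any interval. It cannot be positive definite on any $(-T,T)$, and by Eq.~\eqref{S:wide} passivity fails for every $T>0$.

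\subsection{A preferred frame}
The current $J^\mu=T^{\mu\nu}n_\nu$ is conserved for constant $n_\nu$. A Proca field in its vacuum, coupled linearly to this current, adds
\begin{equation}
\alpha G\int d^4x\,d^4x'\,J_Y^\mu(x)\,K^{(m)}(x-x')\,J_{X\mu}(x'),\qquad\alpha>0,
\end{equation}
to $\br{Y}{\Rk}{X}$. The kernel is supported in the forward cone, so C holds. On the mass shell, $\tilde J$ is orthogonal to a timelike momentum, so $\tilde J^{\mu*}\tilde J_\mu\geq0$. Each emitted quantum contributes $\frac12$ to $\Gamma$ and $\omega$ to $W$, so P and D hold. For masses at rest in the frame of $n$, the contraction of the currents is $-m_Am_B$, whatever their composition. Hence $G(r)=G(1-\alpha e^{-mr})$.

\end{document}
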